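\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\de}{\partial}
\newcommand{\I}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfF}{\mathsf{F}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\btpsi}{\boldsymbol{\widetilde{\psi}}}
\newcommand{\bOmega}{\boldsymbol{\Omega}}
\newcommand{\qtconn}{\nabla_{\mathsf{G}}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\m}{m}

\begin{document}

\title[A Short Proof of the mdQME]{A Short Proof of the Modified Differential Quantum Master Equation for Split AKSZ Sigma Models on Manifolds with Boundary}
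\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cattaneo, Moshayedi and Wernli that the globalized state of an anomaly free, unimodular split AKSZ Sigma Model satisfies the modified differential Quantum Master Equation. We assemble the composite boundary fields into a boundary interaction, so that the state becomes a Wick exponential of a single vertex. One Ward identity then replaces the analysis of Feynman graphs. Its bulk part vanishes by the classical master equation, and its boundary part is the BFV operator. The same computation shows that the quantum Grothendieck BFV operator squares to zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
The purpose of this note is to simplify the proof of the main theorem of Cattaneo, Moshayedi and Wernli \cite{CMW}. They quantize a split AKSZ theory on a $d$-manifold $\Sigma$ with boundary around all constant maps $x$ at once. The resulting state $\btpsi$ satisfies the \textsf{modified differential Quantum Master Equation} (mdQME)
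\begin{equation}\label{mdQME}
\qtconn\btpsi=0,\qquad \qtconn:=\dd_x-\I\hbar\Delta+\frac{\I}{\hbar}\bOmega,
\end{equation}
where $\Delta$ is the BV Laplacian on residual fields and $\bOmega$ is the BFV boundary operator.

The proof in \cite{CMW} follows Cattaneo, Mnev and Reshetikhin \cite{CMR}, as do the later treatments of particular models \cite{CMW2,MS}. It applies Stokes' theorem to each Feynman graph and reassembles the terms by four separate identities. This takes a bijection between marked edges and marked pairs of leaves, a resummation of edge contractions for three pairs of vertex types, and a resummation of subgraphs collapsing at the boundary.

These operations on graphs can all be avoided. The composite fields, introduced in \cite{CMR} as a regularization, are the Taylor coefficients of a \emph{general} boundary interaction $W$. We combine $W$, the AKSZ interaction and the Grothendieck connection into one vertex $\Phi$ on $\Sigma\sqcup\de\Sigma$. The chain rule and Stokes' theorem then show that $\dd_x-\I\hbar\Delta$ acts on the state by inserting one local observable (Proposition \ref{ward}). The argument does not distinguish bulk from boundary and uses no equation for $\Phi$. Since $W$ is general, an insertion on the boundary is a variation of $W$, and this variation is the operator $\bOmega$.

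The tools are known. Stokes' theorem on compactified configuration spaces goes back to \cite{AS,K}. We keep it, because $\bOmega$ and the anomaly are defined by boundary faces; see \cite{CILW} for a formulation with graph complexes. Exponentials of contraction operators are standard \cite{Co}, and are used for one-dimensional theories in \cite{GLL,WY}. Our identity has the shape of the anomalous Ward identity \cite{H}, which Rejzner and Schiavina \cite{RS} use for Lorentzian theories with smoothened boundary. The closest idea is the description of BRST anomalies as an odd vector field on the space of couplings, explained by Gaiotto, Kulp and Wu \cite{GKW}. That $\bOmega$ has first order in the composite fields is already used in \cite[\S4.4]{CMW}. Our contribution is to derive \eqref{mdQME} in this way.

\subsection{Main results}
The main result is \cite[Theorem 4.6]{CMW}.

\begin{thm*}[\ref{thm:mdQME}]
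Let $M$ be a graded manifold. For every anomaly free, unimodular split AKSZ theory with target $T^*[d-1]M$, the full covariant state satisfies $\qtconn\btpsi=0$.
\end{thm*}

Two points in the hypotheses have to be made more precise than in \cite{CMW}. Unimodularity must remove the short loops at the Grothendieck vertex too, and for $d=1$ multiple edges between two colliding points must count as anomalies. Without either provision the statement is false (Examples \ref{ex:R} and \ref{ex:d1}). We also obtain an exact formula \eqref{defect} for $\qtconn\btpsi$ that needs neither hypothesis. The method gives the companion result as well.

\begin{thm*}[\ref{thm:flat}]
For an anomaly free, unimodular theory with $d\geq2$ we have $\qtconn^2=0$.
\end{thm*}

We do not revisit the dependence on choices studied in \cite[\S5]{CMW}.

\subsection{Summary}
\begin{itemize}
\item Section \ref{sec:data} fixes conventions and the gauge fixing data.
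\item Section \ref{sec:quant} writes the state and the BFV operator of \cite{CMW} in closed form.
\item Section \ref{sec:mdQME} contains the proofs and the two examples.
\item Appendices \ref{app:conf} and \ref{app:formal} collect the background on configuration spaces and formal geometry.
\end{itemize}

\section{The BV-BFV data}\label{sec:data}

\subsection{Conventions}
Let $\Sigma$ be a compact oriented $d$-manifold with $\de\Sigma=\de_1\Sigma\sqcup\de_2\Sigma$, where either part may be empty. Put
\[
N:=\Sigma\sqcup\de_1\Sigma\sqcup\de_2\Sigma .
\]
Dimensions and degrees are read on each component. Let $\sfC_n$ be the compactified configuration space of $n$ labeled points $u_1,\dots,u_n$, each of which is a bulk point or a point of $\de_1\Sigma$ or $\de_2\Sigma$. It is oriented like $N^n$. Let $\sfF_n\subset\de\sfC_n$ consist of the codimension one faces on which all $n$ points collapse to one point, in the bulk or at the boundary. The point of collapse defines a bundle $\pi\colon\sfF_n\to N$.

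Many signs are left open in \cite{CMW}, and we fix them as follows. We use the Koszul rule for the total degree, and derivatives act from the left. The total de Rham differential $\dd$ includes $\dd_x$. Fibers are oriented last, so that $\pi_*(\gamma\,\omega)=\gamma\,\pi_*\omega$ if $\gamma$ is a coefficient or comes from the base. Boundary faces are oriented with the inward normal first. For a bundle with compact fibers and total space $C$, Stokes' theorem then reads
\begin{equation}\label{stokes}
\pi_*\dd\omega=\dd\pi_*\omega+(-1)^{|\omega|-\dim C}\,\pi^{\de}_*\omega .
\end{equation}

\subsection{The propagator}
The state is defined in terms of the following data \cite{CMR,CMW}. Closed forms $\chi_k$, vanishing on $\de_1\Sigma$, represent a basis of $H^\bullet(\Sigma,\de_1\Sigma)$. Closed forms $\chi^k$, vanishing on $\de_2\Sigma$, represent the dual basis up to signs. The \textsf{propagator} $\zeta$ is a smooth $(d-1)$-form on the compactified configuration space of two points of $\Sigma$. With $\zeta_{ab}:=\zeta(u_a,u_b)$, it satisfies:
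\begin{itemize}
\item[(P1)] $\dd\zeta_{12}=-\kappa_{12}$, where $\kappa_{ab}:=\sum_k\chi_k(u_a)\chi^k(u_b)$;
\item[(P2)] $\zeta_{12}$ vanishes for $u_1\in\de_1\Sigma$ and for $u_2\in\de_2\Sigma$;
\item[(P3)] $\pi_*\zeta_{12}=(-1)^d$ on the sphere bundle $\sfF_2|_\Sigma\to\Sigma$.
\end{itemize}
We write $\kappa:=\sum_k\chi_k\chi^k$ for the diagonal value. It vanishes on $\de\Sigma$.

\section{Quantization of split AKSZ Sigma Models}\label{sec:quant}

\subsection{The formal global interaction}
A split AKSZ theory is given by a function $\Theta$ of degree $d$ on $T^*[d-1]M$ with $\{\Theta,\Theta\}=0$. Fix a formal exponential map $\varphi$ on $M$. As in \cite{CMW}, we work in local coordinates, and $x$ ranges over the body of $M$. Let $w=(y^i,\xi_i)$ be the linear coordinates on $T^*[d-1]T_xM$.

Take one copy $w_a$ of $w$ for each point $u_a$, and write $f_a:=f(u_a,w_a)$. Let $\m$ be the operation that sets the copies equal to $w$. The chain rule says
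\begin{equation}\label{chain}
\frac{\de}{\de w}\circ\m=\m\circ\sum_a\frac{\de}{\de w_a}.
\end{equation}
Define the contractions
\[
D_{ab}:=\sum_i\frac{\de}{\de y^i_a}\frac{\de}{\de \xi_{b,i}},\qquad
D:=\sum_i\frac{\de}{\de y^i}\frac{\de}{\de \xi_i}.
\]
We choose the signs of the $\xi_i$ so that the canonical Poisson bracket is
\[
\{f,g\}=(-1)^{(d-1)|f|}\m\big(D_{12}+(-1)^dD_{21}\big)f_1g_2 .
\]

Let $\Theta_x(w)$ be the Taylor expansion of $\Theta$ pulled back by the cotangent lift of $\varphi_x$. Let $\dd_x+R$ be the Grothendieck connection. The $R$ vertex of \cite{CMW} is the function $H_R$, linear in $\xi$, with $\{H_R,y^i\}=R(y^i)$. The interaction in the formal global action is
\[
V:=\Theta_x+H_R .
\]
It has total degree $d$ and satisfies the \textsf{differential Classical Master Equation} (see Appendix \ref{app:formal})
\begin{equation}\label{dCME}
\dd_xV+\tfrac12\{V,V\}=0 .
\end{equation}

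\subsection{Residual fields}
The residual fields are $\mathsf{x}^i=\sum_kz^{ik}\chi_k$ and $\mathsf{e}_i=\sum_kz^+_{ik}\chi^k$. Their BV Laplacian is
\[
\Delta=\sum_{i,k}(-1)^{|y^i||\chi^k|}\frac{\de}{\de z^{ik}}\frac{\de}{\de z^+_{ik}} .
\]
Let $\ev$ be the substitution $y_a\mapsto\mathsf{x}(u_a)$, $\xi_a\mapsto\mathsf{e}(u_a)$. Since the residual fields are closed, the chain rule gives
\begin{equation}\label{ev}
\dd\circ\ev=\ev\circ\,\dd,\qquad
\Delta\circ\ev=\ev\circ\sum_{a,b}\kappa_{ab}D_{ab}.
\end{equation}

\subsection{The full covariant state}
There is a \textsf{composite field} $[\bbX^I]$ on $\de_1\Sigma$ for each nonconstant monomial $\xi_I$, and a composite field $[\bbE_I]$ on $\de_2\Sigma$ for each nonconstant monomial $y^I$. States are functionals of these forms, which are treated as independent variables. We collect them in
\[
W:=\sum_{I\neq\varnothing}c_I[\bbX^I]\,\xi_I\quad\text{on }\de_1\Sigma,\qquad
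W:=\sum_{I\neq\varnothing}c'_I[\bbE_I]\,y^I\quad\text{on }\de_2\Sigma .
\]
Here $c_I,c'_I$ are the weights $\pm(\I/\hbar)^{|I|}/I!$ of the boundary vertices. We only use that they are invertible. The degrees of the composite fields are such that $W$ has degree $d-1$.

A \textsf{local observable} is a form on $N$ with values in power series in $w$, where we set $y=0$ on $\de_1\Sigma$ and $\xi=0$ on $\de_2\Sigma$. It may depend on $x$, $\dd x$ and the composite fields. The \textsf{total vertex} is the local observable of degree $\dim N$ given by
\[
\Phi:=\frac{\I}{\hbar}V\quad\text{on }\Sigma,\qquad \Phi:=W\quad\text{on }\de\Sigma .
\]

\begin{defn}[Full covariant state]\label{def:state}
Put $P:=-\I\hbar\sum_{a\neq b}\zeta_{ab}D_{ab}$. The \textsf{full covariant state} and the \textsf{insertion} of a local observable $f$ are
\[
\btpsi:=T_\Sigma\sum_{n\geq0}\frac1{n!}\int_{\sfC_n}\ev\ee^{P}\,\Phi_1\cdots\Phi_n,\qquad
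\langle f\rangle:=T_\Sigma\sum_{n\geq0}\frac1{n!}\int_{\sfC_{1+n}}\ev\ee^{P}f_0\,\Phi_1\cdots\Phi_n .
\]
Here $T_\Sigma$ is the constant torsion factor.
\end{defn}

This is the state of \cite{CMW}, written by Wick's theorem. Indeed, expanding $\ee^P$ lists all oriented graphs without short loops on $n$ labeled vertices. An edge carries $-\I\hbar\zeta$, a vertex carries a vertex tensor or a composite field, and $\ev$ puts residual fields on the leaves. Forgetting the labels turns the factorials into $1/|\mathrm{Aut}(\Gamma)|$.

The terms that we discard from a local observable on $\de\Sigma$ would not contribute to $\langle f\rangle$, by (P2) and the boundary conditions on $\chi_k$ and $\chi^k$.

\begin{rem}[Formal series]
All series are read coefficientwise. Fix the order in $\Theta$, a monomial in the residual fields and the coefficients of $W$, and the remaining power of $\hbar$. The number of $R$ vertices is bounded by the form degree in $x$. Hence the numbers of vertices, edges and leaves are bounded, and every sum below is finite.
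\end{rem}

\subsection{The BFV boundary operator}
The \textsf{collapsed vertex} is the local observable
\begin{equation}\label{mu}
\mu:=\sum_{k\geq1}\mu^{(k)},\qquad
\mu^{(k)}:=\frac1{k!}\,\pi_*\Big(\m\ee^{P}\,\Phi_1\cdots\Phi_k\big|_{\sfF_k}\Big).
\end{equation}
To a local observable $f=f_\varnothing+\sum_{I\neq\varnothing} c_If^I\xi_I$ of degree $d$ on $\de_1\Sigma$ we associate the operator
\[
\widehat f:=\int_{\de_1\Sigma}f_\varnothing+\sum_{I\neq\varnothing}\int_{\de_1\Sigma}f^I\frac{\delta}{\delta[\bbX^I]},
\]
and likewise on $\de_2\Sigma$. The first term acts by multiplication.\footnote{The product is taken over configurations of distinct points. This matters only for $d=1$, where the diagonals of the boundary are not null sets.} The second is the odd derivation $[\bbX^I]\mapsto f^I$, that is, $W\mapsto f-f_\varnothing$. The Leibniz rule applied to Definition \ref{def:state} gives
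\begin{equation}\label{variation}
\widehat f\,\btpsi=\langle f\rangle .
\end{equation}

\begin{defn}[Full BFV boundary operator]\label{def:Omega}
The operator $\bOmega=\Omega_0+\bOmega_{\mathrm{pert}}$ is given by
\[
\frac{\I}{\hbar}\Omega_0:=-\widehat{\dd W},\qquad
\frac{\I}{\hbar}\bOmega_{\mathrm{pert}}:=\widehat{\mu|_{\de\Sigma}} .
\]
\end{defn}

This is the operator of \cite{CMW}. The part $\Omega_0$ is $\I\hbar$ times the de Rham differential acting on composite fields. Over $\de_1\Sigma$, the fibers of $\sfF_k$ are the configuration spaces of the half-space modulo translations and scaling, and $\zeta$ restricts to the limiting propagator. So expanding $\ee^P$ in \eqref{mu} lists the collapsing graphs $\Gamma'$ with their integrals $\sigma_{\Gamma'}$. Setting $y=0$ removes the graphs whose leaves have the excluded orientation, and leaves labeled by $J$ give the monomial $\xi_J$. Thus $\Gamma'$ contributes, with its combinatorial weight, the term
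\[
\int_{\de_1\Sigma}(\sigma_{\Gamma'})^J_{I_1\dots I_r}[\bbX^{I_1}]\cdots[\bbX^{I_r}]\frac{\delta}{\delta[\bbX^J]}
\]
by which $\bOmega_{\mathrm{pert}}$ is defined there. The same holds on $\de_2\Sigma$.

\section{The modified differential Quantum Master Equation}\label{sec:mdQME}

\subsection{Assumptions on the theory}

\begin{defn}[Anomaly freeness]
A face of a configuration space is \textsf{hidden} if at least three points collapse in the bulk. A theory is \textsf{anomaly free} if for each Feynman graph the integral over the hidden faces is zero. For $d=1$ we also count as hidden the collapse of two bulk points joined by several edges.
\end{defn}

\begin{defn}[Unimodularity]
A theory is \textsf{unimodular} if short loops vanish at all bulk vertices, that is, if $DV=0$.
\end{defn}

\subsection{The main theorem}

\begin{thm}[mdQME]\label{thm:mdQME}
Let $M$ be a graded manifold. For every anomaly free, unimodular split AKSZ theory with target $T^*[d-1]M$, the full covariant state satisfies
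\[
\Big(\dd_x-\I\hbar\Delta+\frac{\I}{\hbar}\bOmega\Big)\btpsi=0 .
\]
\end{thm}

We deduce it from the following identity, which holds for any $V$ of degree $d$.

\begin{prop}[Ward identity]\label{ward}
We have
\[
(\dd_x-\I\hbar\Delta)\btpsi=\big\langle \dd\Phi-\I\hbar\,\kappa D\Phi-\mu\big\rangle .
\]
The part $\langle\mu^{(k)}|_\Sigma\rangle$ of the last term is the sum of the Feynman integrals over the faces on which $k$ points collapse in the bulk.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:mdQME}]
On $\de\Sigma$ the inserted observable is $\dd W-\mu$. By \eqref{variation}, its insertion is $-\frac{\I}{\hbar}\bOmega\btpsi$. Hence, without any assumption,
\begin{equation}\label{defect}
\qtconn\btpsi=\Big\langle\frac{\I}{\hbar}\dd_xV+\kappa\,DV-\mu|_\Sigma\Big\rangle .
\end{equation}
Unimodularity removes $\kappa\,DV$, and anomaly freeness removes the hidden part of $\mu|_\Sigma$. It remains to compute
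\[
\mu^{(2)}|_\Sigma=\frac12\Big(\frac{\I}{\hbar}\Big)^2\pi_*\m\ee^{-\I\hbar(\zeta_{12}D_{12}+\zeta_{21}D_{21})}V_1V_2 .
\]
Exchanging the two points is the antipodal map of the fiber $S^{d-1}$, which has degree $(-1)^d$. So $\pi_*1=0$, $\pi_*\zeta_{12}=(-1)^d$ and $\pi_*\zeta_{21}=1$. Moving $\zeta$ to the right of $\m D_{ab}V_1V_2$ costs $(-1)^{d-1}$. The terms with at most one edge therefore add up to $-\frac{\I}{2\hbar}\{V,V\}$. By \eqref{dCME} this is $\frac{\I}{\hbar}\dd_xV$, and it cancels the first term of \eqref{defect}.

Multiple edges are hidden for $d=1$, so let $d\geq2$. A product of three propagators vanishes on $\sfF_2|_\Sigma$: for $d\geq3$ its degree exceeds $2d-1$, and for even $d$ we have $\zeta_{ab}^2=0$. The exchange multiplies $\zeta_{12}\zeta_{21}$ by $(-1)^{d-1}$, so $\pi_*(\zeta_{12}\zeta_{21})=0$. Only the squares for odd $d$ are left. For these $\pi_*\zeta_{21}^2=-\pi_*\zeta_{12}^2$, so they give a multiple of
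\[
\m(D_{12}+D_{21})(D_{12}-D_{21})V_1V_2=D\{V,V\}=-2\,\dd_xDV=0 .
\]
The first equality uses \eqref{chain} and $DV=0$.
\end{proof}

\subsection{Proof of Proposition \ref{ward}}\label{sec:proof}
Put $\omega_n:=\ev\ee^P\Phi_1\cdots\Phi_n$. Since $|\Phi|=\dim N$, relabeling the points changes $\omega_n$ and the orientation of $\sfC_n$ by the same sign. We may therefore relabel freely under the integral.

By (P1), we have $[\dd,P]=\I\hbar\sum_{a\neq b}\kappa_{ab}D_{ab}$, and this operator commutes with $P$. Comparing with \eqref{ev}, we see that only the terms with $a=b$ survive in
\[
(\dd-\I\hbar\Delta)\,\omega_n=\ev\ee^P\Big(\dd-\I\hbar\sum_a\kappa_{aa}D_{aa}\Big)\Phi_1\cdots\Phi_n .
\]
The operator in parentheses acts on one factor at a time, and the $n$ resulting terms have the same integral. Thus \eqref{stokes} gives
\[
(\dd_x-\I\hbar\Delta)\btpsi=\langle\dd\Phi-\I\hbar\,\kappa D\Phi\rangle-T_\Sigma\sum_n\frac1{n!}\int_{\de\sfC_n}\omega_n .
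\]

Consider the face on which the first $k$ points collapse to a point $u_0\in N$. On it, $\zeta_{ab}=\zeta_{0b}$ and $\zeta_{ba}=\zeta_{b0}$ for $a\leq k<b$, and the residual fields at $u_a$ are those at $u_0$. Let $P'$ be the part of $P$ with $a,b\leq k$. Then $P-P'$ differentiates the first $k$ factors only through $\sum_{a\leq k}\de/\de w_a$. By \eqref{chain}, on this face
\begin{equation}\label{factor}
\omega_n=\ev\ee^{P}\Big(\big(\m\ee^{P'}\Phi_1\cdots\Phi_k\big)_0\,\Phi_{k+1}\cdots\Phi_n\Big),
\end{equation}
where $\ev$ and $P$ now refer to the points $u_0,u_{k+1},\dots,u_n$.

The face is the pullback of $\sfF_k\to N$ to $\sfC_{1+n-k}$ (Appendix \ref{app:conf}). Only the inner parenthesis in \eqref{factor} varies along the fiber, and it integrates to $k!\,\mu^{(k)}$. There are $\binom nk$ choices of the collapsing points, and $\frac1{n!}\binom nk k!=\frac1{(n-k)!}$. The sum over $n$ is therefore $\langle\mu^{(k)}\rangle$. This holds separately for each component of $N$ in which $u_0$ lies. \qed

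\subsection{Flatness of the quantum GBFV operator}
As in \cite[\S4.4]{CMW}, anomaly freeness is understood in this subsection to cover the half-space graphs that define $\bOmega$.

\begin{thm}[Flatness]\label{thm:flat}
For an anomaly free, unimodular theory with $d\geq2$ we have $\qtconn^2=0$.
\end{thm}

\begin{proof}
On $\de\Sigma$ write $\mu=\mu_\varnothing+\mu_+$, where $\mu_\varnothing$ is the constant term in $w$. Then $\frac{\I}{\hbar}\bOmega=Q+c$, where $c=\int_{\de\Sigma}\mu_\varnothing$ and $Q$ is the derivation with $QW=\mu_+-\dd W$. For a local observable $f$, define on $\de\Sigma$
\[
\mu'(f):=\sum_{n\geq0}\frac1{n!}\,\pi_*\Big(\m\ee^Pf_0\,\Phi_1\cdots\Phi_n\big|_{\sfF_{1+n}}\Big).
\]
We repeat Subsection \ref{sec:proof} on the fibers of $\sfF_n|_{\de\Sigma}$, with $\m$ in place of $\ev$. There $[\dd,P]=0$, because $\kappa$ vanishes on $\de\Sigma$. The faces factor as in \eqref{factor}. The sign in \eqref{stokes} is now reversed, and so is the orientation of the faces (Appendix \ref{app:conf}). We obtain
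\[
\dd\mu=\mu'(\dd\Phi-\mu)\quad\text{on }\de\Sigma .
\]

By the proof of Theorem \ref{thm:mdQME}, the bulk part of $\dd\Phi-\mu$ consists of hidden faces, so it does not contribute. The boundary part is $-QW-\mu_\varnothing$. The Leibniz rule gives $\mu'(QW)=Q\mu$. Also $\mu'(\mu_\varnothing)=0$, since the integrand does not depend on the position of the point $u_0$, which has $d-1>0$ degrees of freedom. (If the only other point is a boundary point, the integrand is constant on the oriented sphere $S^{d-2}$, and the integral is again zero.) Hence $\dd\mu=-Q\mu$. With $\delta:=\dd_x+Q$, this says $\delta\mu=-\dd_{\de\Sigma}\mu$. Consequently
\[
\delta^2W=\delta\mu_++\dd_{\de\Sigma}\mu_+=0,\qquad
\delta(c)=-\int_{\de\Sigma}\dd_{\de\Sigma}\mu_\varnothing=0 .
\]
So the derivation $\delta^2$ vanishes on all composite fields and on forms in $x$, and is therefore zero. Neither $\delta$ nor the odd element $c$ involves the residual fields. Thus $\qtconn^2=\delta^2+\delta(c)=0$.
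\end{proof}

\subsection{Two examples on the assumptions}
In \cite{CMW} unimodularity is worded for the tensor $\Theta$ alone. The other half, $DH_R=\pm\operatorname{div}R=0$, appears for closed surfaces in \cite{BCM}. It holds, for instance, if the maps $\varphi_x$ preserve the coordinate volume. It cannot be omitted.

\begin{ex}[Short loops at the $R$ vertex]\label{ex:R}
Take $\Sigma=S^2$, $M=\mathbb{R}$, $\Theta=0$ and $\varphi_x(y)=x+y+y^2/2$. Then $R=-\dd x\,(1+y)^{-1}\de_y$. Since $(\dd x)^2=0$, graphs have at most one vertex, so there are no hidden faces and $\mu=0$. The form $\kappa$ integrates to $\pm2$, the Euler characteristic up to sign. If $z$ is the $0$-form component of $\mathsf{x}$, then \eqref{defect} gives
\[
\qtconn\btpsi=\pm2\,T_\Sigma\,(1+z)^{-2}\dd x\neq0 .
\]
\end{ex}

The provision for $d=1$ cannot be omitted either.

\begin{ex}[Multiple edges for $d=1$]\label{ex:d1}
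Take $\Sigma=S^1$ with the standard propagator, for which $\zeta_{12}=-\zeta_{21}=\pm\frac12$ on $\sfF_2$. Let $M$ have coordinates $y^1,y^2,y^3$ of degrees $1,1,-1$ and $t^1,t^2,t^3$ of degrees $2,2,-2$, and let $\varphi$ be linear. Its body is a point, so $V=\Theta$. Put $\theta^i=y^i+t^i\xi_i$ (no sum) and $\Theta=\theta^1\theta^2\theta^3$. The $\theta^i$ are odd, so $\{\Theta,\Theta\}=0$ and $D\Theta=0$. Collapses of three or more points contribute nothing, because $\zeta$ is a function. However, the triple edge makes $\mu^{(2)}$ a nonzero multiple of $\hbar\,t^1t^2t^3$. By \eqref{defect}, the part of $\qtconn\btpsi$ quadratic in $\Theta$ is a nonzero multiple of $\int_{S^1}\ev(t^1t^2t^3)\neq0$.
\end{ex}

\appendix

\section{Configuration spaces and their faces}\label{app:conf}
We use the following standard description of the compactification; see \cite{FM,AS}, and \cite{K,CILW} for the case with boundary. The space $\sfC_n$ is a compact manifold with corners, and the maps forgetting points are smooth. Its codimension one faces are grouped by the nonempty subset $S\subset\{1,\dots,n\}$ of points that collapse. For $S=\{1,\dots,k\}$ they form
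\[
\de_S\sfC_n=\sfF_k\times_N\sfC_{1+n-k},
\]
where $\sfC_{1+n-k}\to N$ is the position of the first point. The fiber of $\sfF_k$ over $\Sigma$ is the compactified space of $k\geq2$ points in $\mathbb{R}^d$ modulo translations and scaling. Over $\de\Sigma$ it is the analogous space of $k\geq1$ bulk and boundary points of a half-space, where a single boundary point is excluded.

Near a generic point of $\de_S\sfC_n$, the space $\sfC_n$ agrees with $\sfC_k\times N^{n-k}$. So the face is oriented as $\sfF_k\times N^{n-k}$. Moving the fiber past $N^{n-k}$ costs the same sign as moving a top form of the fiber past $\Phi_{k+1}\cdots\Phi_n$. Hence the fiber integration of \eqref{factor} produces no sign.

The faces of $\sfF_n|_{\de\Sigma}$ are the restrictions of the bundles $\de_S\sfC_n\to\sfC_{1+n-k}$ to $\sfF_{1+n-k}|_{\de\Sigma}$. They are corners of codimension two in $\sfC_n$. Their orientation as faces of $\sfF_n$ is therefore opposite to their orientation as faces of $\de_S\sfC_n$.

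\section{Formal geometry}\label{app:formal}
For completeness we verify the well-known equation \eqref{dCME}; compare \cite{BCM}. In coordinates, a formal exponential map is a family of series $\varphi^i=x^i+y^i+O(y^2)$. The vector field $R$ is determined by $(\dd_x+R)\varphi^i=0$. The cotangent lift is given by $\varphi^i$ and by functions $p_i$ that are linear in $\xi$ and have canonical brackets with the $\varphi^j$. We have $\Theta_x=\Theta(\varphi,p)$ and $\{\Theta_x,\Theta_x\}=0$.

The operator $\nabla:=\dd_x+\{H_R,\cdot\,\}$ is a derivation of the product and of the bracket, and $\nabla\varphi^j=0$. Its square is $\{K,\cdot\,\}$, where $K:=\dd_xH_R+\frac12\{H_R,H_R\}$. Thus $K$ and $\nabla p_i$ Poisson commute with all $\varphi^j$. Both are linear in $\xi$, and $\de\varphi/\de y$ is invertible, so both vanish. The chain rule gives $\nabla\Theta_x=0$, and hence
\[
\dd_xV+\tfrac12\{V,V\}=K+\nabla\Theta_x+\tfrac12\{\Theta_x,\Theta_x\}=0 .
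\]

\end{document}
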